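\documentclass[11pt,reqno]{amsart}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\md}[1]{\ (\operatorname{mod} #1)}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\newcommand\E{\mathbf{E}}
\newcommand\Prob{\mathbf{P}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Li{\operatorname{Li}}
\newcommand\rd{\operatorname{rd}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cU{\mathcal{U}}

\begin{document}

\title{The integers not covered by $x^2+dy^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

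\begin{abstract}
How small can $d$ be in a representation $n=x^2+dy^2$? Green and Soundararajan conjectured that $d\leq \exp(C\log N/\log\log N)$ is enough for every $n\leq N$. We show that it is enough for all but $O(N^{5/6+\eps})$ of them. More precisely, for $A>2$ one may take $d\leq (2^{\omega(n)}\log n)^A$ outside an exceptional set with a power saving, and for $A<2$ one may not.

We also answer two further questions of theirs. The primes not represented with $d\leq\Delta$ have density $\exp(-(\frac{\pi}{2}+o(1))\sqrt{\Delta}/\log\Delta)$, and the threshold for integers with $k$ prime factors is $2^{(1+o(1))k}$ whenever $k\to\infty$ and $k=o(\log N/\log\log N)$. The proofs use the Riemann hypothesis for Dedekind zeta functions, a proof of which has recently been announced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d(n)$ be the least positive integer $d$ for which $n=x^2+dy^2$ is soluble in integers, and let $\omega(n)$ be the number of distinct prime factors of $n$. We study how often $d(n)$ is large.

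\begin{theorem}[Main theorem]\label{main}
Fix $A>2$ and $\eps>0$. Then
\[
d(n)\leq \big(2^{\omega(n)}\log n\big)^A
\]
for all integers $n\leq N$, with at most $O_{A,\eps}\big(N^{\frac{5A+6}{6A+4}+\eps}\big)$ exceptions.
\end{theorem}

The exponent of $N$ is below $1$ for every $A>2$ (and small $\eps$), and $\frac{5A+6}{6A+4}\to\frac56$ as $A\to\infty$. For $A<2$ there are $N^{1-o(1)}$ exceptions, as Theorem \ref{primes} below shows.

Throughout the paper we use the extended Riemann hypothesis (ERH): \emph{for every number field, the non-trivial zeros of its Dedekind zeta function have real part $\frac12$.} The proof for Dirichlet $L$-functions is described in \cite{AC}, and a proof for all number fields was released in December 2026 \cite{ERH}. These works are very recent and we use only their conclusion, so a cautious reader may regard our theorems as conditional on ERH. A power saving in Theorem \ref{main}, for $A>8$, needs only the zero-free half-plane $\Re s>\frac78$ for Hecke $L$-functions given by Liu \cite{Liu}, following \cite{QRH,CT}. See the end of Section \ref{sec-moment}.

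Hanson and Vaughan \cite{HV} proved that $d(n)\leq \log n\,(\log\log n)^{3+\eps}$ for almost all $n$, and Diao \cite{Diao} covered a positive proportion of the integers using prime values of $d$. Green and Soundararajan \cite{GS} found the normal size of $d(n)$, which is $(\log n)^{\log 2+o(1)}$. Their second moment argument leaves an exceptional set of size $o(N)$. They conjectured that there are no exceptions at all once $d$ is allowed to be as large as $\exp(C\log N/\log\log N)$. Soundararajan and Vargas \cite{SV} showed, using the Riemann hypothesis for Dirichlet $L$-functions, that this fails for $C<\frac12\log2$, and that every $n$ is represented by \emph{some} positive definite form of discriminant $O(4^{\omega(n)}(\log n)^4)$. The difficulty is to replace ``some form'' by the principal form. We know of no earlier bound for the exceptional set that saves a power of $N$ with $d\leq N^{o(1)}$.

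Write $E_C(N)$ for the number of $n\leq N$ with $d(n)>\exp(C\log N/\log\log N)$.

\begin{theorem}[The conjectured range]\label{conj}
For every $\eps>0$ there is a $C$ such that $E_C(N)\ll_\eps N^{5/6+\eps}$. Moreover, for each fixed $C$ with $0<C\leq\frac15\log 2$,
\[
N^{1-C/\log 2+o(1)}\leq E_C(N)\leq N^{1-C/\log 4+o(1)}.
\]
\end{theorem}

Thus the scale in the conjecture is exactly the one at which the exceptional set begins to save a power of $N$. The factor $2$ between the two savings reflects the gap between the expected size $2^k$ and the known bound $4^k$ for the least $d$ such that $-d$ is a square modulo $k$ given primes.

Green and Soundararajan also asked for the asymptotic behaviour of $\rho(\Delta)$, the relative density of the primes $p$ with $d(p)\leq\Delta$. We determine it, uniformly in a wide range.

\begin{theorem}[Primes]\label{primes}
Let $\Delta$ be large and suppose that $\Delta\leq 10^{-4}(\log N)^2$. The proportion of the primes $p\leq N$ with $d(p)>\Delta$ is
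\[
\exp\Big(-\Big(\frac{\pi}{2}+O\Big(\frac{(\log\log\Delta)^2}{\log\Delta}\Big)\Big)\frac{\sqrt\Delta}{\log\Delta}\Big).
\]
In particular, the same estimate holds for $1-\rho(\Delta)$.
\end{theorem}

So $d(p)\gg(\log p)^2$ for $N^{1-o(1)}$ primes up to $N$, whereas $d(p)\leq(\log p)^{2+\eps}$ for all but $O(N^{1-c(\eps)})$ of them. Finding a small $d$ for a given prime is the first step in the primality test of Atkin and Morain \cite{AM}. Extrapolating Theorem \ref{primes} suggests that $\limsup d(p)/(\log p\log\log p)^2=16/\pi^2$, but we cannot prove this.

A third question in \cite{GS} is whether the threshold $2^k$, found there for integers with $k$ prime factors when $k$ is close to $\log\log N$, persists for other $k$. Put $\cA(N,k)=\{n\leq N:\omega(n)=k\}$.

\begin{theorem}[Integers with $k$ prime factors]\label{kprimes}
For every $\eps>0$ there is a constant $B$ with the following property. If $N$ is large and $1\leq k\leq \log N/(B\log\log N)$, then all but a proportion $O_\eps(k^{-1/2})$ of the $n\in\cA(N,k)$ satisfy
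\[
2^{(1-\eps)k}\leq d(n)\leq k^3 2^k .
\]
\end{theorem}

Here is the idea behind the main theorem. As in \cite{Diao,GS}, we take $d=q$ prime and expand the number of representations in class group characters. The real characters give a non-negative term $Z_q(n)$, and the others give a remainder $W_q(n)$. If $n$ is exceptional then $W_q(n)=-Z_q(n)$ for every $q$, so the remainders all have the same sign, and their $m$th elementary symmetric function is very large. We bound the mean square of this function, with $m$ growing as fast as $\log N/\log\log N$.

Two points need care. First, the terms $Z_q(n)$ must be kept out of the moment, since a single small prime factor of $n$ can bias all of them. We treat them for each $n$ separately by summing over $q$. Second, the $L$-functions that arise have degree $4^m$, which is far too large for the usual consequences of ERH to give a useful bound on their size. Fixing $\omega(n)=k$ lets us work with what is essentially their $4^m$th root, at an affordable cost of $4^{mk}$.

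The use of the Riemann hypothesis to bound exceptional sets goes back to Hardy and Littlewood \cite{HL}, and that of high moments to Linnik \cite{Linnik}. Treating Frobenius conditions one character at a time follows Murty, Murty and Saradha \cite{MMS}, and we count prime factors by Selberg's method.

The constant in Theorem \ref{primes} arises as follows. An exceptional prime is $7\md 8$. It costs little to require that it be a non-residue modulo each odd prime up to nearly $\sqrt\Delta$, and this rules out most composite $d$. What remains is essentially $d=q$ and $d=2q$ with $q\equiv3\md4$ prime, and each family contributes $\pi/4$.

We emphasize that we do not prove the conjecture for every $n$. That problem remains open, and our method says nothing about an individual integer.\vspace*{8pt}

\emph{Notation.} The letters $p$ and $q$ denote primes, and $s=\sigma+iv$ when $s$ is a complex variable. A sum $\sum^*$ is restricted to odd square-free integers. If $d=d_1d_2^2$ then every value of $x^2+dy^2$ is a value of $x^2+d_1y^2$, so we always take $d$ to be square-free.\vspace*{8pt}

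\emph{Plan of the paper.} In Section \ref{sec-deduce} we state our moment estimate and deduce Theorems \ref{main} and \ref{conj}. Sections \ref{sec-forms} and \ref{sec-L} contain the algebraic and analytic preliminaries, and Section \ref{sec-moment} proves the moment estimate. Theorems \ref{kprimes} and \ref{primes} are proved in Sections \ref{sec-k} and \ref{sec-primes}.

\section{A moment estimate implies the main theorem}\label{sec-deduce}

\begin{proposition}\label{moment}
Fix $A>2$, $B>0$, $0<\theta\leq\frac13$ and $t\in\{1,2\}$. Suppose that $k\geq1$ and
\[
(2^k\log N)^A\leq\Delta\leq\exp(B\log N/\log\log N),
\]
and put $m=\lfloor\theta\log N/\log\Delta\rfloor$. The number of odd square-free $n\in(N,2N]$ with $\omega(n)=k$ and $d(tn)>\Delta$ is at most
\begin{equation}\label{two-terms}
N^{o(1)}\Big(\frac{N}{k!}\Big(\frac{2^k\log N}{\sqrt\Delta}\Big)^m+N^{1/2}(4^k\Delta)^m\Big),
\end{equation}
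uniformly in $k$ and $\Delta$.
\end{proposition}

Note that $\Delta^m=N^{\theta+o(1)}$ here. Every positive integer has the form $r^2tn$ with $t\in\{1,2\}$ and $n$ odd and square-free, and $d(r^2tn)\leq d(tn)$. Also $\sum_r(N/r^2)^\alpha\ll N^\alpha$ for $\alpha>\frac12$. So for the upper bounds in Theorems \ref{main} and \ref{conj} it suffices to count odd square-free $n\in(N,2N]$ for which $d(tn)$ is too large. We may also fix $k=\omega(n)$, which is at most $(1+o(1))\log N/\log\log N$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Delta=(2^k\log N)^A$ and $\theta=A/(3A+2)$. Then \eqref{two-terms} is at most
\[
N^{1-\theta(1/2-1/A)+o(1)}+N^{1/2+\theta(1+2/A)+o(1)},
\]
and both exponents equal $\frac{5A+6}{6A+4}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
For large $N$ and $n\leq N$ we have $2^{\omega(n)}\log n\leq\exp(\log N/\log\log N)$. The first assertion therefore follows from Theorem \ref{main}, with $C=A$ large.

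Now let $\Delta=\exp(C\log N/\log\log N)$ and $\gamma=C/\log4\leq\frac1{10}$, and fix a small $\eps>0$. For the upper bound define $\lambda$ by $4^k=\Delta^\lambda$, so that $k!=N^{\lambda\gamma+o(1)}$. The number of square-free $n\leq2N$ with $k$ prime factors is at most
\[
\frac{2N}{k!}\Big(\sum_{p\leq2N}\frac1p\Big)^k=N^{1-\lambda\gamma+o(1)},
\]
which is acceptable if $\lambda>1-\eps$. If $\lambda\leq1-\eps$, apply Proposition \ref{moment} with $A=2+\eps$ and $\theta=2\gamma$. It gives
\[
N^{1-\lambda\gamma-(1-\lambda)\gamma+o(1)}+N^{1/2+4\gamma+o(1)}\leq N^{1-\gamma+o(1)}.
\]

For the lower bound we adapt an argument from \cite{SV}. Put $P=(\log N)^3$ and $k=\lceil(1+\eps)\log\Delta/\log2\rceil$, so that $(2P)^k\leq N^{2/3}$. For each $d\leq\Delta$, a proportion $\frac12+o(1)$ of the primes $p\in(P,2P]$ have $\leg{-d}{p}=-1$, by \eqref{dirichlet} below. Since $\Delta(\frac12+o(1))^k=o(1)$, almost every set $\{p_1,\dots,p_k\}$ of primes in $(P,2P]$ contains such a prime for every $d\leq\Delta$. If $\leg{-d}{p}=-1$ and $p\mid x^2+dy^2$, then $p^2\mid x^2+dy^2$. Hence $d(p_1\cdots p_kq)>\Delta$ for each such set and each prime $q\in(2P,N/(2P)^k]$. This gives at least
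\[
\Big(\frac{cP}{k\log P}\Big)^k\frac{cN}{(2P)^k\log N}=N^{1-(1+\eps)C/\log2+o(1)}
\]
exceptions, where $c>0$ is absolute. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Background on quadratic forms}\label{sec-forms}

\subsection{Ring class fields}
The classical facts in this section may be found in \cite[Sections 3, 6, 7 and 9]{Cox}. Let $C_d$ be the class group of the order $\Z[\sqrt{-d}]$, let $h_d=|C_d|$, and let $H_d$ be the ring class field. The extension $H_d/\Q(\sqrt{-d})$ has Galois group $C_d$ and is unramified outside $2$. The field $H_d$ is Galois over $\Q$, and each element of $\Gal(H_d/\Q)$ outside $C_d$ has order two and acts on $C_d$ by inversion. A prime $p\nmid2d$ has the form $x^2+dy^2$ if and only if it splits completely in $H_d$. For $d>1$,
\begin{equation}\label{classno}
h_d=\frac{2\sqrt d}{\pi}L(1,\chi_{-4d}),\qquad \chi_{-4d}=\leg{-4d}{\cdot}.
\end{equation}
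By genus theory $H_d$ contains $\sqrt{q^*}$ for each odd $q\mid d$, where $q^*=\pm q\equiv1\md4$. If $d>2$ has $j$ odd prime factors, then the $2$-rank of $C_d$ is $j-1$ when $d\equiv3\md4$, and $j$ otherwise.

Let $\Gamma=\Gal(\overline\Q/\Q)$. For an odd prime $q$, let $I(q)$ be the closed normal subgroup of $\Gamma$ generated by the inertia groups above $q$.

\begin{lemma}\label{inertia}
If $q\nmid d$ then $I(q)$ acts trivially on $H_d$. If $q\mid d$ then its image in $\Gal(H_d/\Q)$ is $C_d^2\cup C_d^2\iota$ for some $\iota\notin C_d$.
\end{lemma}

\begin{proof}
In the first case $q$ is unramified in $H_d$. In the second, an inertia group at $q$ has order two and is generated by some $\iota\notin C_d$. The conjugates of $\iota$ are the elements $c\iota c^{-1}=c^2\iota$ with $c\in C_d$.
\end{proof}

\subsection{Class group characters}
For a character $\psi$ of $C_d$, let $r(n,\psi)$ be the sum of $\psi(\mathfrak a)$ over the ideals $\mathfrak a$ of $\Z[\sqrt{-d}]$ that have norm $n$ and are prime to the conductor. (The conductor is $2$ if $d\equiv3\md4$, and $1$ otherwise.) This is a real multiplicative function of $n$, with $|r(p,\psi)|\leq 1+\chi_{-4d}(p)$. For $p\nmid2d$, the number $r(p,\psi)$ is the trace of Frobenius in the two-dimensional representation $\tau_\psi$ of $\Gal(H_d/\Q)$ induced by $\psi$. This representation is self-dual, its conductor divides $4d$, and its restriction to $C_d$ is $\psi\oplus\overline\psi$. It is irreducible unless $\psi$ is real.

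\subsection{Prime values of $d$}
Let $q>3$ be prime and $n$ square-free. With $\psi$ running over the characters of $C_q$, define
\[
Z_q(n)=\sum_{\psi^2=1}r(n,\psi),\qquad W_q(n)=\sum_{\psi^2\neq1}r(n,\psi),\qquad V_q(n)=\prod_{\substack{p\mid n\\ p>2}}\Big(1+\leg{-q}{p}\Big).
\]
Then $|r(n,\psi)|\leq V_q(n)$. Put $a(n)=7$ if $n$ is odd, $a(n)=1$ if $n\equiv2\md8$, and $a(n)=5$ if $n\equiv6\md8$.

\begin{lemma}\label{sign}
If $q\equiv a(n)\md8$ and $n$ is not of the form $x^2+qy^2$, then $W_q(n)\leq-V_q(n)$.
\end{lemma}

\begin{proof}
There is no principal ideal of norm $n$, so $W_q(n)=-Z_q(n)$ by orthogonality. If $n$ is odd then $h_q$ is odd, and $Z_q(n)=V_q(n)$. If $n$ is even then $q\equiv1\md4$ and there are two real characters. The non-trivial one takes the value $\leg{2}{q}\chi_{-4}(n/2)$ on every ideal of norm $n$, and this equals $1$ by the definition of $a(n)$. So $Z_q(n)=2V_q(n)$.
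\end{proof}

Let $S,S'$ be finite sets of primes greater than $3$. Choose non-real characters $\psi_q$ of $C_q$ for $q\in S$, and $\psi_q'$ of $C_q$ for $q\in S'$. We call this choice \emph{diagonal} if $S=S'$ and $(\psi'_q)^2=\psi_q^{\pm2}$ for every $q\in S$. Since $C_q$ has at most two real characters, in a diagonal choice there are at most four possibilities for $\psi_q'$ once $\psi_q$ is given.

\begin{lemma}\label{invariants}
If the choice is not diagonal, then $\bigotimes_{q\in S}\tau_{\psi_q}\otimes\bigotimes_{q\in S'}\tau_{\psi'_q}$ has no non-zero $\Gamma$-invariant vector.
\end{lemma}

\begin{proof}
There is a prime $q$ that lies in just one of $S$ and $S'$, or lies in both and has $(\psi'_q)^2\neq\psi_q^{\pm2}$. In either case the tensor product of the one or two factors attached to $q$ has no non-zero vector fixed by $C_q^2$. By Lemma \ref{inertia} it has none fixed by $I(q)$, while $I(q)$ acts trivially on all the other factors.
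\end{proof}

\section{Class group \texorpdfstring{$L$}{L}-functions}\label{sec-L}

We first list some standard consequences of ERH. For a non-principal character $\chi\md r$ and $x\geq2$,
\begin{equation}\label{dirichlet}
\sum_{p\leq x}\chi(p)\ll x^{1/2}\log(rx),\qquad \sum_{\ell\leq x}\mu(\ell)\chi(\ell)\ll_\eps x^{1/2}(rx)^\eps
\end{equation}
(see \cite[Chapter 13]{MV}). By \eqref{classno} and Littlewood's bounds \cite{Littlewood}, for large $d$
\begin{equation}\label{littlewood}
\sqrt d/\log\log d\ll h_d\ll\sqrt d\log\log d .
\end{equation}
If $L/\Q$ is Galois with root discriminant $\rd L$, then by \cite{LO} and \cite[Th\'eor\`eme 4]{Serre}
\begin{equation}\label{chebotarev}
\#\{p\leq x: p\text{ splits completely in }L\}=\frac{\Li(x)}{[L:\Q]}+O\big(x^{1/2}\log(x\rd L)\big),
\end{equation}
with an absolute implied constant.

\begin{lemma}\label{admissible}
Let $n$ be odd and square-free, let $\Delta$ be large, and let $\cQ$ be the set of primes in $(\Delta/2,\Delta]$ lying in a given odd class modulo $8$. Then
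\[
\sum_{q\in\cQ}V_q(n)=|\cQ|+O\big(2^{\omega(n)}\Delta^{1/2}\log(n\Delta)\big).
\]
\end{lemma}

\begin{proof}
Write $V_q(n)=\sum_{r\mid n}\leg{-q}{r}$, detect the class of $q$ by characters modulo $8$, and apply \eqref{dirichlet} to the terms with $r>1$.
\end{proof}

In the next two lemmas $\psi_i$ is a character of $C_{d_i}$ for $1\leq i\leq\ell$, and we put
\[
f(n)=\prod_{i=1}^\ell r(n,\psi_i),\qquad Q=\prod_{i=1}^\ell 4d_i,\qquad\tau=\bigotimes_{i=1}^\ell\tau_{\psi_i}.
\]
Let $\nu$ be the dimension of the space of $\Gamma$-invariants of $\tau$. It is important that the implied constants do not depend on $\ell$.

\begin{lemma}\label{pnt}
For $x\geq2$ we have
\[
\sum_{p\leq x}f(p)\log p=\nu x+O\big(2^\ell x^{1/2}(\log x)\log(xQ)\big).
\]
\end{lemma}

\begin{proof}
By Mackey's formula, $\tau$ is a direct sum of representations induced from one-dimensional characters. So $L(s,\tau)$ is a product of Hecke $L$-functions of finite order, with a pole of order $\nu$ at $s=1$ and no other pole. The non-trivial zeros of each factor are zeros of a Dedekind zeta function, and hence lie on the critical line. The degree of $L(s,\tau)$ is $2^\ell$ and its analytic conductor is $\mathfrak q\leq(4Q)^{2^\ell}$.

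The prime number theorem under the Riemann hypothesis \cite[Theorem 5.15]{IK} now gives the result for the sum over prime powers, with error $O(x^{1/2}(\log x)\log(x^{2^\ell}\mathfrak q))$ and an absolute implied constant. Higher prime powers contribute $O(2^\ell x^{1/2})$, and primes dividing $Q$ contribute $O(2^\ell\log Q)$.
\end{proof}

We shall use the weight
\[
\Phi(x)=\exp\Big(-\frac{(\log x)^2}{4K}\Big)=\sqrt{\frac K\pi}\int_{-\infty}^\infty e^{Ks^2}x^{-s}\,dv,\qquad K=\frac{\log N}{\log\log N}.
\]
The integral may be taken over any vertical line.

\begin{lemma}\label{cancel}
Suppose that $\nu=0$ and $Q\leq N$. Then, uniformly in $k$ and $\ell$,
\[
\sideset{}{^*}\sum_{\omega(n)=k}f(n)\Phi(n/N)\ll_\eps 2^{\ell k}N^{1/2+\eps}.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps<\frac14$. For square-free $n$ put $g(n)=2^{-\ell\omega(n)}f(n)$. Then $|g(p)|\leq1$, and Lemma \ref{pnt} gives
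\[
\sum_{p\leq x}g(p)\log p\ll x^{1/2}(\log x)\log(xN).
\]
Hence $\sum_p g(p)p^{-s}$ converges for $\sigma>\frac12$. Suppose that $\sigma\geq\frac12+\eps$, and put $Y=(\log N)^2$. Estimating the primes up to $Y$ trivially and the rest by partial summation, we find
\[
\sum_pg(p)p^{-s}\ll_\eps Y^{1/2-\eps}+|s|Y^{-\eps}\log N\ll|s|(\log N)^{1-2\eps}.
\]
For $|z|=1$, the function
\[
F(s,z)=\sideset{}{^*}\sum_n\frac{z^{\omega(n)}g(n)}{n^s}=\prod_{p>2}\Big(1+\frac{zg(p)}{p^s}\Big)
\]
therefore continues holomorphically to $\sigma>\frac12$. For $\sigma\geq\frac12+\eps$ it is bounded by $\exp(O_\eps(|s|(\log N)^{1-2\eps}))$. Moving the line of integration to $\sigma=\frac12+\eps$, we obtain
\begin{align*}
\sideset{}{^*}\sum_nz^{\omega(n)}g(n)\Phi(n/N)&=\sqrt{\frac K\pi}\int_{-\infty}^\infty F(s,z)N^se^{Ks^2}\,dv\\
&\ll N^{1/2+\eps}e^K\sqrt K\int_{-\infty}^\infty\exp\Big(O_\eps\big((1+|v|)(\log N)^{1-2\eps}\big)-Kv^2\Big)\,dv .
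\end{align*}
This is $O_\eps(N^{1/2+2\eps})$. Multiply by $z^{-k}$, integrate over the unit circle, and rename $\eps$.
\end{proof}

\section{Proof of Proposition \ref{moment}}\label{sec-moment}

Fix $a=7$ if $t=1$, and $a\in\{1,5\}$ if $t=2$. It suffices to count the integers $n$ in the proposition that have $a(tn)=a$, and we call these \emph{exceptional}. Let $\cQ$ be the set of primes $q\equiv a\md8$ in $(\Delta/2,\Delta]$, and put
\[
M=|\cQ|=\Delta^{1-o(1)},\qquad H=\max_{q\in\cQ}h_q\leq\Delta^{1/2+o(1)}.
\]
Note that $m\leq\log N$ and that any factor $\Delta^{o(m)}$ is $N^{o(1)}$. For odd square-free $n$ with $k$ prime factors, define
\[
G(n)=\sum_{\substack{S\subset\cQ\\|S|=m}}\ \prod_{q\in S}W_q(tn).
\]

\subsection{The size of $G$ at an exceptional integer}
Let $M(n)$ be the number of $q\in\cQ$ with $V_q(n)\neq0$. Suppose that $n\leq N^2$. Since $2^k\log N\leq\Delta^{1/A}$ and $A>2$, Lemma \ref{admissible} gives $\sum_{q\in\cQ}V_q(n)=(1+o(1))M$. Each non-zero $V_q(n)$ is $2^k$ or $2^{k-1}$, so
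\begin{equation}\label{Mn}
2^{-k-1}M\leq M(n)\leq2^{2-k}M .
\end{equation}
In particular $M(n)\geq\Delta^{1-1/A-o(1)}\geq\log N\geq m$.

If $n$ is exceptional, then by Lemma \ref{sign} all the $W_q(tn)$ are non-positive, and at least $M(n)$ of them are at most $-2^{k-1}$. Therefore
\[
|G(n)|\geq\binom{M(n)}{m}2^{(k-1)m}\geq\Big(\frac{M}{4m}\Big)^m .
\]
Since $\Phi\geq\frac12$ on $[1,2]$, the number of exceptional integers is at most
\begin{equation}\label{majorant}
2\Big(\frac{4m}{M}\Big)^{2m}\sideset{}{^*}\sum_{\omega(n)=k}G(n)^2\Phi(n/N).
\end{equation}
We expand $G(n)^2$ as a sum of terms
\[
\prod_{q\in S}r(t,\psi_q)r(n,\psi_q)\prod_{q\in S'}r(t,\psi'_q)r(n,\psi'_q),
\]
where $|S|=|S'|=m$ and all the characters are non-real. The factors involving $t$ do not depend on $n$, and have modulus at most $1$.

\subsection{The off-diagonal terms}
There are at most $\binom Mm^2H^{2m}\leq(eMH/m)^{2m}$ terms in all. For a term that is not diagonal, Lemma \ref{invariants} shows that $\nu=0$. Moreover $Q\leq(4\Delta)^{2m}\leq N$, because $\theta\leq\frac13$. Lemma \ref{cancel} with $\ell=2m$ then bounds the contribution of all these terms to \eqref{majorant} by
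\[
(4eH)^{2m}4^{mk}N^{1/2+o(1)}\leq N^{1/2+o(1)}(4^k\Delta)^m .
\]

\subsection{The diagonal terms}
These we estimate for each $n$ separately. A diagonal term has modulus at most $4^{mk}$, and it vanishes unless $V_q(n)\neq0$ for every $q\in S$. Each set $S$ carries at most $(4H)^m$ such terms. For $n\leq N^2$, it follows from \eqref{Mn} that their sum, multiplied by $(4m/M)^{2m}$, has modulus at most
\[
\Big(\frac{4m}{M}\Big)^{2m}\Big(\frac{eM(n)}{m}\Big)^m(4H)^m4^{mk}\leq\Big(\frac{256e\,m2^kH}{M}\Big)^m\leq N^{o(1)}\Big(\frac{2^k\log N}{\sqrt\Delta}\Big)^m .
\]
Since $\Phi(x)\leq e^K/x$ and $k\ll\log N/\log\log N$, we also have
\[
\sideset{}{^*}\sum_{\substack{n\leq N^2\\\omega(n)=k}}\Phi(n/N)\leq\frac{e^KN}{k!}\Big(\sum_{p\leq N^2}\frac1p\Big)^k=\frac{N^{1+o(1)}}{k!}.
\]
These two estimates give the first term of \eqref{two-terms}.

For $n>N^2$ we use $M(n)\leq M$ in place of \eqref{Mn}. The normalized diagonal sum is then at most $\Delta^{2m}\leq N$. As $\Phi(x)\leq x^{-(\log\log N)/4}$ for $x\geq N$, these $n$ contribute $O(1)$. The proposition follows.\qed

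\vspace*{8pt}
\emph{Remark.} Suppose that, in place of ERH, we know only that Hecke $L$-functions of finite order have no zeros in $\Re s>1-\delta$, where $0<\delta\leq\frac12$. Lemmas \ref{admissible}, \ref{pnt} and \ref{cancel} then hold with the exponent $\frac12$ replaced by $1-\delta$; in the last of them take $Y=(\log N)^{1/\delta}$. The bound $H\leq\Delta^{1/2+o(1)}$ needs no hypothesis. So Proposition \ref{moment} holds for $A>1/\delta$, with $N^{1-\delta}$ in place of $N^{1/2}$. Choosing $\theta=2\delta A/(3A+2)$ gives Theorem \ref{main} with $O(N^{1-\delta(A-2)/(3A+2)+\eps})$ exceptions. The main theorem of \cite{Liu} allows $\delta=\frac18$.

\section{Proof of Theorem \ref{kprimes}}\label{sec-k}

We may assume that $\eps\leq1$. Put $\eta=\eps/10$, let $B$ be large in terms of $\eta$, and assume, as we may, that $k$ is large in terms of $B$. Set $P_0=k^{100}$. Write $n=n^\flat n^\sharp$, where $n^\sharp$ is the product of the primes $p>P_0$ that divide $n$ exactly once.

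\subsection{The small prime factors}

\begin{lemma}\label{anatomy}
All but a proportion $O_B(k^{-1/2})$ of the $n\in\cA(N,k)$ satisfy
\begin{equation}\label{good}
\omega(n^\flat)\leq\eta k\qquad\text{and}\qquad\log n^\flat\leq2^{\eta k}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $k\leq B\log\log N$. The Sathe--Selberg estimate \cite[Chapter II.6]{Ten} states that
\[
|\cA(x,j)|\asymp_B \frac{x}{\log x}\frac{(\log\log x)^{j-1}}{(j-1)!}\qquad(1\leq j\leq2B\log\log x).
\]
So for $p^i\leq\sqrt N$, the proportion of $n\in\cA(N,k)$ exactly divisible by $p^i$ is $O_B(p^{-i})$. Only $O(N^{3/4})$ integers up to $N$ are divisible by a prime power $p^i>\sqrt N$ with $i\geq2$, and these are negligible. The mean value of $\log n^\flat$ is therefore $O_B(\log P_0)=O_B(\log k)$. Hence $n^\flat\leq e^k$ outside a proportion $O_B((\log k)/k)$, and this implies \eqref{good}.

Now suppose that $k>B\log\log N$. The second condition in \eqref{good} is automatic, since $\log N\leq e^{k/B}$. Put $L=\log(\log N/(k\log k))$, so that $\log B\leq L\leq k$. The reciprocals of the primes in $(k^2,N^{1/(3k)}]$ sum to $L+O(1)$. Multiplying $k-1$ distinct primes from this range by one prime exceeding $\sqrt N$, we see that
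\[
|\cA(N,k)|\gg\frac{N}{\log N}\frac{(L/2)^{k-1}}{(k-1)!}\geq Ne^{-O(k)}(L/k)^k .
\]
On the other hand, with $\sigma=1+k/\log N$, the number of $n\in\cA(N,k)$ with $\omega(n^\flat)>\eta k$ is at most
\begin{multline*}
\sum_{n\geq1}\Big(\frac Nn\Big)^\sigma\Big(\frac kL\Big)^{\omega(n)-k}L^{\omega(n^\flat)-\eta k}\\
\leq Ne^k\Big(\frac Lk\Big)^kL^{-\eta k}\prod_{p\leq P_0}\Big(1+\frac{k}{p-1}\Big)\prod_{p>P_0}\Big(1+\frac{k}{Lp^\sigma}+\frac{2k}{p^2}\Big).
\end{multline*}
Both products are $e^{O(k)}$. For the first, treat $p\leq k$ and $k<p\leq k^{100}$ separately. For the second, use $\sum_{p>P_0}p^{-\sigma}\leq L+O(1)$. The proportion in question is thus at most $e^{O(k)}L^{-\eta k}$, with an absolute implied constant, and this is at most $2^{-k}$ if $B$ is large.
\end{proof}

\subsection{Making the large prime factors independent}
Divide $(P_0,\infty)$ into intervals of the form $(P,P(1+1/k)]$. Call two integers equivalent if they have the same $n^\flat$, and their parts $n^\sharp$ have the same number of prime factors in each interval. Let $\cU$ be the union of the classes that meet $\cA(N,k)$ and satisfy \eqref{good}. Then $\cU\subset\cA(eN,k)$, and we claim that
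\begin{equation}\label{switch}
|\cU|\ll k|\cA(N,k)|.
\end{equation}
Given $n\in\cU$, let $p$ be the largest prime factor of $n^\sharp$. There are $\gg p/\log p$ primes $p'\in(p/6,p/3]$ not dividing $n$. For each of them, send a mass $(\log p)/p$ from $n$ to $np'/p\in\cA(N,k)$. Every $n$ sends out a mass $\gg1$. An integer $n_1\in\cA(N,k)$ receives at most $\sum_{p'\mid n_1}\sum_{3p'\leq p<6p'}(\log p)/p\ll k$. This proves \eqref{switch}.

It is now enough to show that in each class making up $\cU$, the conclusion of the theorem fails with probability $O_\eps(k^{-2})$. Such a class consists of integers $n=bp_1\cdots p_u$, where $b=n^\flat$ is fixed, $(1-\eta)k\leq u\leq k$, and each $p_i$ lies in a prescribed interval. Choose the $p_i$ independently and uniformly from the primes in their intervals. Each interval contains at least $k^{90}$ primes, so with probability at least $\frac12$ the $p_i$ are distinct and prime to $b$. Conditional on this, $n$ is uniformly distributed in the class. We may therefore work with independent $p_i$.

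Let $f$ and $\nu$ be as in Lemma \ref{pnt}, with $\ell\leq2$ and $d_1,d_2\leq4^k$. If $p_i$ is drawn from $(P,P(1+1/k)]$, then that lemma and partial summation give
\begin{equation}\label{mean}
\E f(p_i)=\nu+O\big(k^2(\log P)^2P^{-1/2}\big)=\nu+O(k^{-40}).
\end{equation}

\subsection{The lower bound for $d(n)$}
If $n=x^2+dy^2$ and $p_i$ divides $n$ exactly once, then $\leg{-d}{p_i}\neq-1$. For a given $d\leq2^k$, by \eqref{mean} with the trivial character, the probability that this holds for all $i$ is $(\frac12+O(k^{-40}))^u\ll2^{-(1-\eta)k}$. Summing over $d\leq2^{(1-\eps)k}$ gives a total probability $O(2^{-\eps k/2})$.

\subsection{The upper bound for $d(n)$}
Put $\Delta=k^32^k$. Write $b=b_0r^2$ with $b_0$ square-free, and let $j\leq\eta k$ be the number of odd prime factors of $b_0$. It suffices to represent $n_0=b_0p_1\cdots p_u$.

For $a\in\{1,5,7\}$, let $\cQ_a$ be the set of primes $q\equiv a\md8$ in $(\Delta/2,\Delta]$ with $V_q(b_0)=2^j$. By Lemma \ref{admissible} and \eqref{good}, its size $M$ satisfies $M\gg\Delta/(k2^j)$. Define
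\[
X=\frac1M\sum_{q\in\cQ_a}\prod_{i=1}^u\Big(1+\leg{-q}{p_i}\Big),\qquad Y=\frac1M\sum_{q\in\cQ_a}\sum_{\psi^2\neq1}\frac{r(b_0,\psi)}{2^j}\prod_{i=1}^ur(p_i,\psi).
\]
When $n_0$ is square-free these are the averages of $2^{-j}V_q(n_0)$ and $2^{-j}W_q(n_0)$. If also $d(n_0)>\Delta$, then $Y\leq-X$ for $a=a(n_0)$, by Lemma \ref{sign}. In that case $|X-1|\geq\frac12$ or $|Y|\geq\frac12$. So it suffices to show, for each $a$, that $\E(X-1)^2+\E Y^2\ll k^{-2}$.

By \eqref{mean}, each product in $X$ has mean $1+O(k^{-39})$, and so does the product of any two of them with different $q$. Each is also at most $2^u$. Since $u+j\leq k$,
\[
\E(X-1)^2\ll k^{-39}+\frac{2^u}{M}\ll k^{-2}.
\]
Let $H=\max_{q\in\cQ_a}h_q\leq\Delta^{1/2+o(1)}$, and expand $Y^2$. The coefficients $r(b_0,\psi)/2^j$ have modulus at most $1$. There are at most $4MH$ diagonal pairs of characters, and these have $\nu\leq1$ by irreducibility. All other pairs have $\nu=0$ by Lemma \ref{invariants}. Hence \eqref{mean} gives
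\[
\E Y^2\ll\frac HM+H^2\big(O(k^{-40})\big)^u\ll2^{-k/4}.
\]
Together with Lemma \ref{anatomy} and \eqref{switch}, this proves Theorem \ref{kprimes}.\qed

\section{Proof of Theorem \ref{primes}}\label{sec-primes}

Put
\[
R=\frac{\sqrt\Delta}{\log\Delta},\qquad R_1=R\,\frac{(\log\log\Delta)^2}{\log\Delta}.
\]
Give $\Gamma$ its Haar probability measure $\Prob$, and let $A_d\subset\Gamma$ be the subgroup fixing $H_d$. A prime $p>\Delta$ has $d(p)>\Delta$ exactly when its Frobenius element lies in
\[
\mathcal E=\Gamma\setminus\bigcup_{d\leq\Delta}A_d .
\]
We first estimate $\Prob(\mathcal E)=1-\rho(\Delta)$, and then pass to the primes up to $N$.

\subsection{Reduction to few values of $d$}
Let $\Omega$ be the set of $g\in\Gamma$ that fix $\sqrt2$ and move $\sqrt{-1}$. It corresponds to the primes $7\md8$. Let $\Omega'$ be the set of $g\in\Omega$ that move $\sqrt{q^*}$ for every odd $q\leq R$. Then $\Prob(\Omega)=\frac14$ and $\Prob(\Omega')=2^{-\pi(R)-1}=e^{-O(R_1)}$.

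Let $\cU_1$ be the set of primes $q\equiv3\md4$ in $(R,\Delta]$. Let $\cU_2$ be the set of integers up to $\Delta$ that are products of two distinct primes exceeding $R$. For $u\in\cU_1\cup\cU_2$, put $B_u=A_u\cup A_{2u}$ if $2u\leq\Delta$, and $B_u=A_u$ otherwise. We claim that
\begin{equation}\label{sandwich}
\Omega'\setminus\bigcup_{u\in\cU_1\cup\cU_2}B_u\ \subset\ \mathcal E\ \subset\ \Omega\setminus\bigcup_{u\in\cU_1}B_u .
\end{equation}
The second inclusion holds because $H_1=\Q(\sqrt{-1})$ and $H_2=\Q(\sqrt{-2})$, so that $\Omega=\Gamma\setminus(A_1\cup A_2)$. For the first, genus theory shows that $A_d$ misses $\Omega'$ if $d$ has an odd prime factor up to $R$. It also misses $\Omega'$ if $d=q$ or $2q$ with $q\equiv1\md4$, since $H_d$ then contains $\sqrt{-1}$ or $\sqrt{-2}$. Finally, no $d\leq\Delta$ has three prime factors exceeding $R$.

\subsection{Independence}
The fields $H_d$ are not linearly disjoint, even over their abelian subfields. The next lemma gives what we need instead.

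\begin{lemma}\label{indep}
Conditional on $\Omega$, or on $\Omega'$, the events $B_q$ with $q\in\cU_1$ are independent, with probabilities
\[
\beta_q=\frac1{2h_q}+1_{2q\leq\Delta}\Big(\frac1{h_{2q}}-\frac1{h_qh_{2q}}\Big).
\]
If $u\in\cU_2$, then conditional on $\Omega'$ and on which of the other events $B_{u'}$ occur, the probability of $B_u$ is at most $\beta_u:=16(h_u^{-1}+h_{2u}^{-1})$.
\end{lemma}

\begin{proof}
Let $q\in\cU_1$. By Lemma \ref{inertia}, translation by $I(q)$ preserves $\Omega$, $\Omega'$ and every $B_{q'}$ with $q'\in\cU_1\setminus\{q\}$. So it suffices to show that $B_q$ has relative measure $\beta_q$ in each coset of $I(q)$ contained in $\Omega$.

Since $h_q$ is odd, $I(q)$ maps onto $\Gal(H_q/\Q)$. Its image in $\Gal(H_{2q}/\Q)$ has order $h_{2q}$, and is the subgroup fixing $\sqrt2$. Given $c\in C_q$, choose $g\in I(q)$ acting on $H_q$ as $c$, and choose $w\in\Gamma$ that fixes $\sqrt{-2q}$ and moves $\sqrt{-q}$. The commutator $wg^2w^{-1}g^{-2}$ lies in $I(q)$. It acts as $c^{-4}$ on $H_q$, and trivially on $H_{2q}$ because $C_{2q}$ is abelian. Every element of $C_q$ is a fourth power, so the image of $I(q)$ in $\Gal(H_qH_{2q}/\Q(\sqrt2))$ has order at least $h_qh_{2q}$.

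On the other hand, $H_q$ and $H_{2q}$ both contain $\sqrt{-q}$, so this Galois group has order at most $h_qh_{2q}$. Thus $I(q)$ maps onto it. In each coset of $I(q)$ contained in $\Omega$, the events $A_q$, $A_{2q}$ and $A_q\cap A_{2q}$ therefore have relative measures $1/(2h_q)$, $1/h_{2q}$ and $1/(h_qh_{2q})$. This proves the first assertion.

Now let $u=q_1q_2\in\cU_2$, and let $J$ be the closure of the commutator subgroup $[I(q_1),I(q_2)]$. It lies in $I(q_1)\cap I(q_2)$, so translation by $J$ preserves $\Omega'$ and every $B_{u'}$ with $u'\neq u$. For $d\in\{u,2u\}$, Lemma \ref{inertia} shows that the image of $J$ in $\Gal(H_d/\Q)$ contains $[\iota,C_d^2]=C_d^4$. The $2$-rank of $C_d$ is at most $2$, so $|C_d^4|\geq h_d/16$. Hence $A_d$ has relative measure at most $16/h_d$ in each coset of $J$.
\end{proof}

\begin{lemma}\label{betas}
We have $\sum_{q\in\cU_1}\beta_q=\frac\pi2R+O(R_1)$ and $\sum_{u\in\cU_2}\beta_u\ll R_1$. Moreover $\sum_{u\in\cU_1\cup\cU_2}\beta_u^2\ll R_1$ and $\max_u\beta_u=o(1)$.
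\end{lemma}

\begin{proof}
Let $t\in\{1,2\}$ and $q\in\cU_1$. The second estimate in \eqref{dirichlet} gives
\[
\frac1{L(1,\chi_{-4tq})}=\sideset{}{^*}\sum_{\ell\leq\Delta}\frac{\mu(\ell)}{\ell}\leg{-tq}{\ell}+O(\Delta^{-1/4}).
\]
Multiply by $q^{-1/2}$ and sum over $q\in\cU_1$ with $q\leq\Delta/t$. By the first estimate in \eqref{dirichlet}, the terms with $\ell>1$ contribute $O((\log\Delta)^3)$. The error term contributes $O(\Delta^{1/4})$. The term $\ell=1$ gives $R/\sqrt t+O(R/\log\Delta)$, by the prime number theorem modulo $4$. So by \eqref{classno},
\[
\sum_{\substack{q\in\cU_1\\q\leq\Delta/t}}\frac1{h_{tq}}=\frac{\pi R}{2t}+O(R_1).
\]
By \eqref{littlewood} we have $\beta_u\ll u^{-1/2}\log\log\Delta$ for all $u$, and the terms $1/(h_qh_{2q})$ are negligible. This gives the first assertion, with $\frac\pi2=\frac\pi4+\frac\pi4$, and the last two. Finally,
\[
\sum_{u\in\cU_2}\beta_u\ll\log\log\Delta\sum_{R<q_1\leq\sqrt\Delta}\frac1{\sqrt{q_1}}\cdot\frac{\sqrt{\Delta/q_1}}{\log\Delta}\ll R_1 .\qedhere
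\]
\end{proof}

By Lemma \ref{indep}, the right side of \eqref{sandwich} has measure $\frac14\prod_{q\in\cU_1}(1-\beta_q)$, and the left side has measure at least $\Prob(\Omega')\prod_{u\in\cU_1\cup\cU_2}(1-\beta_u)$. By Lemma \ref{betas}, both sides therefore have measure
\begin{equation}\label{answer}
\exp\big(-\tfrac\pi2R+O(R_1)\big).
\end{equation}
This proves the assertion about $\rho(\Delta)$.

\subsection{Uniformity}
Each side of \eqref{sandwich} has the form $\Omega_0\cap\{S=0\}$, where $\Omega_0$ is $\Omega$ or $\Omega'$ and $S$ counts how many of the relevant events $B_u$ occur. Put $m=\lceil20R\rceil$. The Bonferroni inequalities give
\begin{equation}\label{bonferroni}
\Big|1_{S=0}-\sum_{j<m}(-1)^j\binom Sj\Big|\leq\binom Sm .
\end{equation}
By Lemmas \ref{indep} and \ref{betas},
\[
\E\,1_{\Omega_0}\binom Sm\leq\frac{1}{m!}\Big(\sum_u\beta_u\Big)^m\leq\Big(\frac{2eR}{m}\Big)^m\leq e^{-20R}.
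\]

For $j\leq m$, expand $1_{\Omega_0}\binom Sj$ as a linear combination of indicator functions of subgroups $\Gal(\overline\Q/L)$. The moduli of the coefficients sum to at most $2^{\pi(R)+2}(3\Delta)^m\leq e^{21\sqrt\Delta}$. Each $L$ is a compositum of $O(R)$ fields, every one of which is quadratic or some $H_d$, and has root discriminant at most $4\Delta$. The root discriminant of a compositum is at most the product of those of its factors, so $\log\rd L\ll\sqrt\Delta\ll\log N$.

Apply \eqref{chebotarev} to every term, discarding the primes up to $\Delta$, and use \eqref{bonferroni}. We find that the number of primes $p\in(\Delta,N]$ with Frobenius element in $\Omega_0\cap\{S=0\}$ is
\[
\Li(N)\Big(\Prob\big(\Omega_0\cap\{S=0\}\big)+O(e^{-20R})\Big)+O\big(me^{21\sqrt\Delta}N^{1/2}\log N\big).
\]
Since $\sqrt\Delta\leq\frac1{100}\log N$, the last error term is $O(N^{3/4})$, while \eqref{answer} is $N^{-o(1)}$. Both error terms are therefore negligible. Every prime $p\leq\Delta$ has $d(p)\leq\Delta$, so Theorem \ref{primes} follows from \eqref{sandwich} and \eqref{answer}.\qed

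\end{document}
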